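\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathsf K}
\newcommand{\Rm}{\mathsf R}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Justification of the MHD boundary layer]{Justification of the MHD boundary layer in Gevrey function space for reversed and rotating magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

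\begin{abstract}
We justify the Prandtl ansatz for the viscous and resistive MHD system with a no-slip conducting wall, in two and three dimensions, for boundary layers of Gevrey index $3/2$ under a constant outer flow. The layers need not be small, monotone or shear flows, and the tangential magnetic field may reverse or rotate across them. The main assumption is an ideal stability condition, namely that magnetic shear dominates velocity shear. It holds for an open set of layers in 2D, and also in 3D when a uniform tangential electric field, which vanishes in the limit, is applied at the wall. The proof combines a resolvent estimate at the scale of the tearing mode with a parametrix of Bronshtein type.
\end{abstract}

\maketitle

\section{Introduction}

An incompressible conducting fluid whose two Reynolds numbers are large and of the same order obeys the magnetohydrodynamic (MHD) system
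\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\bm u+(\bm u\cdot\nabla)\bm u-(\bm B\cdot\nabla)\bm B+\nabla P=\nu\eps\Delta\bm u,\\
&\partial_t\bm B+(\bm u\cdot\nabla)\bm B-(\bm B\cdot\nabla)\bm u=\mu\eps\Delta\bm B,\\
&\nabla\cdot\bm u=\nabla\cdot\bm B=0,
\end{aligned}\right.
\end{equation}
where $\nu,\mu>0$ are fixed and $0<\eps\le1$. We take $(x,x_d)\in\mathbb T^{d-1}\times\mathbb R_+$ with $d=2$ or $3$, and mark tangential components by the subscript $h$. The wall is rigid and conducting:
\begin{equation}\label{bc}
\bm u=0,\qquad B_d=0,\qquad \sqrt\eps\,\partial_{x_d}B_h=\mathsf e\qquad\text{on }x_d=0,
\end{equation}
with a constant $\mathsf e\in\mathbb R^{d-1}$. The usual perfectly conducting condition is $\mathsf e=0$. A nonzero $\mathsf e$ describes a uniform tangential electric field of size $\mu\sqrt\eps|\mathsf e|$ at the wall.

The Prandtl ansatz predicts that $(u_h,B_h)$ is close to $(u,f)(t,x,z)$, where $z=x_d/\sqrt\eps$ and $(u,f)$ solves the MHD boundary layer system. For a constant outer flow this system is
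\begin{equation}\label{bl}
\left\{\begin{aligned}
&(\partial_t+u\cdot\nabla_x+w\partial_z-\nu\partial_z^2)u=(f\cdot\nabla_x+h\partial_z)f,\\
&(\partial_t+u\cdot\nabla_x+w\partial_z-\mu\partial_z^2)f=(f\cdot\nabla_x+h\partial_z)u,\\
&(u,\partial_zf)|_{z=0}=(0,\mathsf e),\qquad (u,f)|_{z\to+\infty}=(u_\infty,f_\infty),
\end{aligned}\right.
\end{equation}
where
\[
w=\W u,\qquad h=\W f,\qquad \W v=-\int_0^z\nabla_x\cdot v\,d\tilde z .
\]
Two questions arise: whether \eqref{bl} can be solved, and whether its solutions describe those of \eqref{mhd}. This paper concerns the second.

Without a magnetic field the two questions have different answers. The Prandtl equation is well-posed up to Gevrey index $2$ with no structural assumption, in 2D \cite{DG} and in 3D \cite{LMY}. The ansatz holds for analytic data \cite{SC} and for vorticity supported away from the wall \cite{Ma,FTZ}. Beyond analyticity the layer has to be stable for the inviscid equations, cf.\ \cite{Gr}. In 2D, concavity gives stability in the Gevrey class $3/2$, by the work of G\'erard-Varet, Maekawa and Masmoudi \cite{GMM1,GMM2}; see also \cite{CWZ}. In 3D one cannot ask for strict concavity in every tangential direction.

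For MHD, Liu, Xie and Yang \cite{LXY1,LXY2} answered both questions in Sobolev spaces when $d=2$ and the tangential magnetic field does not vanish. Their justification allows a general outer flow, with a layer that starts from zero. Their cancellation divides by $f$, so it does not apply to a field that reverses. In 3D the difficulty is always present, because at each height some wave vector $\xi$ has $\xi\cdot f=0$. We refer to \cite{DLN} for plane parallel 3D flows, and to \cite{ZW} for Sobolev ill-posedness at a degenerate field and further references. Li and Yang \cite{LY} proved that the boundary layer system is well-posed up to Gevrey index $3/2$ in 2D and 3D, with no condition on the field. To our knowledge, beyond analytic regularity the ansatz has not been justified for a reversed layer, or for a fully three-dimensional one. We do both, in the Gevrey class of \cite{LY}.

We first introduce the function spaces and the stability condition. A hat denotes Fourier coefficients in $x$, $D_x=-i\nabla_x$, and $n_0$ is a sufficiently large absolute integer.

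\begin{definition}
For a real or complex profile $a=(u,f)(z)$ put
\[
|a|_{\mathcal P}=|a(+\infty)|+\sum_{1\le j\le3}\sup_{z\ge0}e^z|\partial_z^ja| .
\]
A function $a(t,x,z)$ with constant limit $a_\infty$ belongs to $X_\rho(T)$ if
\begin{equation}\label{gev}
\sup_{0\le t\le T}\ \sup_{\xi,z}\ e^{z+\rho\comi\xi^{2/3}}\big|\partial_t^i\partial_z^j\widehat{(a-a_\infty)}(t,\xi,z)\big|<+\infty,\qquad i,j\le n_0 .
\end{equation}
\end{definition}

\begin{definition}\label{adm}
Fix $0<\alpha_0<2\sqrt{\nu\mu}/(\nu+\mu)$ and $M\ge1$. A real profile with $|a|_{\mathcal P}\le M$ is \emph{admissible} if, for every unit vector $\theta\in\mathbb R^{d-1}$, the functions $U=\theta\cdot u$ and $F=\theta\cdot f$ have the following two properties. First, for some $c_\theta\in\mathbb R$,
\begin{equation}\label{S}
|U(z)-c_\theta|\le\alpha_0|F(z)|\qquad\text{for all }z\ge0.
\end{equation}
Second, for all $\delta>0$, with norms in $L^2(\mathbb R_+)$,
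\begin{equation}\label{N}
I_1I_2\le\frac M\delta,\quad\text{where}\quad I_1=\Big\|\frac{e^{-z/2}}{|F|+\delta}\Big\|,\quad I_2=1+\Big\|\frac{z^{1/2}(|U'|+|F'|)}{|F|+\delta}\Big\| .
\end{equation}
\end{definition}

Condition \eqref{S} says that in each direction the flow is sub-Alfv\'enic in some moving frame. That frame need not be the frame of the wall, and no regularity of $c_\theta$ is required. Condition \eqref{N} allows simple zeros of $F$.

Given a solution of \eqref{bl}, let $y^0=((u,0),(f,0))$. We add the usual first order correction. Take a smooth $\varsigma(z)\ge0$ with $\varsigma=0$ for $z\le1$ and $\varsigma=z$ for $z\ge2$. With $E=e^{-\sqrt\eps\varsigma(z)|D_x|}$ and $w_\infty=w|_{z=+\infty}$, set
\begin{equation}\label{y1}
\bm v^1=\big(-\varsigma'E\,\nabla_x|D_x|^{-1}w_\infty,\ \ w+(E-1)w_\infty\big).
\end{equation}
Define $\bm b^1$ from $h$ in the same way, and let $y^1=(\bm v^1,\bm b^1)$. Then $y^0+\sqrt\eps\,y^1$ is divergence free and satisfies \eqref{bc}. Below, $\nabla_\eps=(\sqrt\eps\nabla_x,\partial_z)$ and all norms are taken in the variables $(x,z)$.

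\begin{theorem}\label{main}
Let $d=2$ or $3$, and $0<\rho_0\le1$. Let $(u,f)\in X_{\rho_0}(T_0)$ solve \eqref{bl}, and suppose that $(u,f)(t,x,\cdot)$ is admissible for every $(t,x)$. For each $M_0>0$ there are $T,C>0$, independent of $\eps\in(0,1]$, with the following property. Suppose $Y_0=(\bm v_0,\bm b_0)$ satisfies $\nabla_\eps\cdot\bm v_0=\nabla_\eps\cdot\bm b_0=0$, $(\bm v_0,b_{0,d})|_{z=0}=0$ and
\[
\big\|e^{\rho_0\comi{D_x}^{2/3}}(Y_0,\nabla_\eps Y_0)\big\|_{L^2}\le M_0 .
\]
Then \eqref{mhd}--\eqref{bc} has a unique strong solution $(\bm u,\bm B)=y^0+\sqrt\eps\,(y^1+Y)$ on $[0,T]$ with $Y|_{t=0}=Y_0$, and
\[
\sup_{t\le T}\big\|e^{\frac{\rho_0}5\comi{D_x}^{2/3}}(Y,\nabla_\eps Y)\big\|_{L^2}\le C .
\]
In particular $\sup_{t\le T}\norm{(\bm u,\bm B)-y^0}_{L^\infty}\le C\sqrt\eps$.
\end{theorem}

The next theorem supplies such layers under open conditions on the initial data.

\begin{theorem}\label{exist}
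Let $(u_0,f_0)(x,z)$ satisfy the bounds \eqref{gev} with $\rho=\rho_0$, $i=0$ and all $j$, and the compatibility conditions of all orders for \eqref{bl}. Assume that for every $x$:
\begin{enumerate}
\item[(a)] if $d=2$, then $f_0(x,0)f_\infty\ne0$, and $f_0(x,\cdot)$ has at most one zero, which is simple;
\item[(b)] if $d=3$, then $|f_0\wedge\partial_zf_0|\ge ce^{-z}$ with $c>0$, and the direction of $f_0(x,\cdot)$ turns through a total angle less than $\pi$.
\end{enumerate}
There is $c_*>0$, depending only on $f_0,\nu,\mu$, such that if
\begin{equation}\label{small}
\sup_{x,z}e^z|\partial_zu_0|<c_*,
\end{equation}
then \eqref{bl} has a solution in $X_{\rho_0/8}(T_0)$, for some $T_0>0$, with these data. Its profiles are admissible with uniform constants, so Theorem \ref{main} applies to it.
\end{theorem}

Multiplying $f_0$ by a positive number multiplies $c_*$ by the same number. So any velocity profile is allowed if the field is strong enough, including profiles with back flow, inflection points and secondary flow. An example of (b) is $f_0=(1,\varphi(z))$, where $\varphi'<0$, $\varphi$ is affine near $0$, and $\varphi=e^{-z}$ for large $z$. The compatibility conditions then hold whenever $u_0$ is a constant vector times $z$ near the wall.

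\begin{remark}
We state the limits of these results. The outer flow is constant. Condition (b) forces $\mathsf e\ne0$. For $d=3$ and $\mathsf e=0$, Theorem \ref{main} covers the planar layers of case (a) under three-dimensional perturbations, but we do not obtain an open set of layers. Finally, at a simple zero of $F$ the formal theory of the tearing mode \cite{FKR,Co} predicts the growth rate $|\xi|^{2/3}$. So we expect $3/2$ to be the best index in Theorem \ref{main}, but we do not prove this.
\end{remark}

Section \ref{s2} proves a resolvent estimate in 2D, and Section \ref{s3} gives the additional argument in 3D. Section \ref{s4} passes to coefficients that depend on $(t,x)$. The two theorems are proved in Section \ref{s5}.

\section{2D resolvent estimate}\label{s2}

We formulate the problem in both dimensions. Write $y=(\bm v,\bm b)$, $\K y=(\nu\bm v,\mu\bm b)$ and $\Delta_\eps=\nabla_\eps\cdot\nabla_\eps$. We always impose
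\begin{equation}\label{con}
\nabla_\eps\cdot\bm v=\nabla_\eps\cdot\bm b=0,\qquad(\bm v,\partial_zb_h,b_d)|_{z=0}=0,
\end{equation}
so that $(v_d,b_d)=\sqrt\eps(\W v_h,\W b_h)$. The principal part of the convection terms, linearized at $a=(u,f)$, is
\[
\A[a]y=\begin{pmatrix}
u\cdot\nabla_x\bm v-f\cdot\nabla_x\bm b+(\W v_h)\partial_zu-(\W b_h)\partial_zf\\
u\cdot\nabla_x\bm b-f\cdot\nabla_x\bm v+(\W v_h)\partial_zf-(\W b_h)\partial_zu
\end{pmatrix},
\]
where tangential vectors are given a zero normal component. Its symbol $\A[a](\xi)$ has norm at most $C|a|_{\mathcal P}|\xi|$ on $L^2(\mathbb R_+)$, by Hardy's inequality. Replacing $\nabla_x$ by $i\xi$, consider
\begin{equation}\label{res}
\big(s-\K\Delta_\eps+\A[\tilde a](\xi)\big)y+\nabla_\eps\pi=g\in L^2(\mathbb R_+),\qquad\pi=(p,q),
\end{equation}
together with \eqref{con}. The artificial pressure $q$ allows arbitrary sources in the induction equation.

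\begin{theorem}\label{thres}
Let $d=2$ or $3$. There are $\delta_1,\Lambda_0,C>0$, depending only on $\nu,\mu,\alpha_0,M$, such that the following holds. Let $a$ be admissible, $k=|\xi|>0$ and $\lambda=\re s\ge\Lambda_0k^{2/3}$. Let $\tilde a$ be a complex profile with $|\tilde a-a|_{\mathcal P}\le\min(1,\delta_1\lambda/k)$. Then \eqref{res} has a unique solution $y\in H^2$, and
\begin{equation}\label{resest}
\norm y+\lambda^{-1/2}\norm{\nabla_\eps y}\le C\big(\lambda^{-1}+k\lambda^{-2}\big)\norm g .
\end{equation}
\end{theorem}

For $\tilde a=0$ we have the Stokes and heat problems in a half-space. For $\re s\ge0$ they satisfy
\begin{equation}\label{stokes}
|s|\norm y+\norm{\nabla_\eps^2y}+\norm{\nabla_\eps\pi}\le C\norm g
\end{equation}
uniformly in $\sqrt\eps\xi$, see \cite{FS}. Thus \eqref{res} is solvable for large $\re s$, and by continuation in $s$ it suffices to prove \eqref{resest} as an a priori estimate. In the rest of this section $d=2$ and, after a reflection, $\xi=k$.

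\medskip
\noindent{\bf Notations.} In Sections \ref{s2} and \ref{s3}, $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb R_+)$, and a prime denotes $\partial_z$. We put $\kappa=\sqrt\eps k$, $\nabla=(i\kappa,\partial_z)$, $\nabla^\perp=(\partial_z,-i\kappa)$, $\Delta=\partial_z^2-\kappa^2$, $e_1=(1,0)$, and
\[
\delta=\lambda/k,\qquad\eta=1/k=\vt^2\delta^3,\qquad\norm\varphi_*=\norm\varphi+\vt\delta\norm{\nabla\varphi}.
\]
Thus $\vt\le\Lambda_0^{-3/2}$ and $\vt\delta=\lambda^{-1/2}$. We shall choose $\delta_1$ small and a number $L\ge3$ large, and then $\vt$ small. Constants $C$ do not depend on $\delta_1,L,\vt$. Constants $C_*$ may depend on $\delta_1$ and $L$.

\subsection{A priori estimate}

Write $a=(U,F)$ and $\tilde a=(\tilde U,\tilde F)$, and set
\[
S=s/k+i\tilde U,\qquad X=i\tilde F,\qquad m=|S|+|X| .
\]
Then $|\re S-\delta|\le\delta_1\delta$ and $|\re X|\le\delta_1\delta$. The first three derivatives of $S$ and $X$ are $O(e^{-z})$. Let $\bm v=\nabla^\perp\phi$ and $\bm b=\nabla^\perp\psi$, so that $\phi=\phi'=\psi=\psi''=0$ at $z=0$. Divide \eqref{res} by $k$, rename the pressure and the source, and normalize the source to have norm one. We get
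\begin{align}
(S-\nu\eta\Delta)\bm v-X\bm b-(S'\phi-X'\psi)e_1+\nabla p&=\bm g,\label{M}\\
(S-\mu\eta\Delta)\psi-X\phi&=\gamma_0,\label{I}
\end{align}
with $\norm{\bm g}\le1$. The left side of \eqref{I} vanishes at $z=0$, so $\nabla^\perp\gamma_0$ is the Leray projection of the magnetic source. Hence $\norm{\nabla\gamma_0}\le1$ and $|\gamma_0|\le z^{1/2}$.

We have $\norm{e^{-z}(\phi,\psi)}\le C\min(1,\kappa^{-1})\norm y$. If $\delta\ge C_0$ or $\kappa\delta\ge C_0$ with $C_0$ large, the usual energy estimate therefore gives $\norm y_*\le C/\delta$, which implies \eqref{resest}. So we may assume
\begin{equation}\label{range}
\delta\le C_0,\qquad\kappa\le C_0/\delta,
\end{equation}
and we have to prove $\norm y_*\le C_*\delta^{-2}$.

We now introduce the auxiliary functions. Split the magnetic source by
\[
\phi_0=-\frac{\bar X\gamma_0}{|X|^2+\delta^2},\qquad\gamma_1=\gamma_0+X\phi_0=\frac{\delta^2\gamma_0}{|X|^2+\delta^2},
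\]
and let $\zeta$ solve
\begin{equation}\label{zeta}
(S-\mu\eta\Delta)\zeta=\phi-\phi_0,\qquad\zeta(0)=0 .
\end{equation}
Then also $\zeta''(0)=0$. Define
\begin{equation}\label{aux}
\begin{aligned}
&Z=\nabla^\perp\zeta,&&\gamma=\psi-X\zeta,\\
&V=\bm v-S'\zeta e_1,\qquad&&B=\bm b-X'\zeta e_1=XZ+\nabla^\perp\gamma .
\end{aligned}
\end{equation}
By \eqref{I} and \eqref{zeta},
\begin{align}
(S-\mu\eta\Delta)Z&=V-\nabla^\perp\phi_0,\label{eqZ}\\
(S-\mu\eta\Delta)\gamma&=\gamma_1+\mu\eta(2X'\zeta'+X''\zeta),\qquad\gamma(0)=0.\label{eqg}
\end{align}
Finally, with $I_2$ as in \eqref{N}, put
\[
N_0=I_2/\delta,\qquad N=\norm V_*+\norm B_*+N_0,\qquad\Rm=N_0+\vt^{1/2}N .
\]
Note that $\delta N\ge\delta N_0\ge1$.

\begin{remark}
The functions $\zeta,V,B$ are modelled on the auxiliary functions of \cite{DG,LMY,LY}. The field $Z$ is a displacement, and $\gamma$ measures the failure of the frozen-in law. The term $\phi_0$ absorbs the magnetic source into the displacement except near the zeros of $F$. This gain is needed to reach the index $3/2$.
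\end{remark}

\begin{proposition}\label{apriori}
For a suitable choice of $\delta_1$, $L$ and $\Lambda_0$ we have $N\le C_*N_0$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Estimates on $Z$ and $\gamma$}

Let $\varpi=(U'^2+F'^2+\delta^2e^{-2z})^{1/2}$. Then $|S'|+|X'|\le C\varpi\le Ce^{-z}$, and $|\varpi^{(j)}|\le C\delta^{-j}\varpi$ for $j=1,2$.

\begin{lemma}\label{airy}
Suppose $(S-\mu\eta\Delta)\varphi=H$, with $\varphi(0)=0$ or $\varphi'(0)=0$. Then
\[
\norm{S\varphi}+\delta\norm\varphi_*\le C\norm H .
\]
If $\varphi(0)=0$, then also $\norm{\omega S\varphi}\le C\norm{\omega H}$ for $\omega=\varpi$ and for $\omega=e^{-z}$.
\end{lemma}

\begin{proof}
Testing with $\varphi$ gives $\delta\norm\varphi_*\le C\norm H$. Testing with $-\Delta\varphi$ gives
\[
\mu\eta\norm{\Delta\varphi}^2\le\norm H\norm{\Delta\varphi}+C\norm\varphi\norm{\varphi'}\le\norm H\norm{\Delta\varphi}+C\vt\eta^{-1}\norm H^2 .
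\]
So $\eta\norm{\Delta\varphi}\le C\norm H$, and the equation bounds $S\varphi$. For the last assertion apply the first to $\omega\varphi$. The commutator $\eta[\Delta,\omega]\varphi$ has norm at most $C\vt\delta\norm{\omega\varphi}_*$ and is absorbed.
\end{proof}

\begin{lemma}\label{lemaux}
We have
\begin{gather}
\norm{mZ}+\delta\norm Z_*\le CN,\qquad\norm{\nabla\gamma}+\delta^{-1}\norm{\varpi\gamma}+\delta^{-2}\norm{\varpi S\gamma}\le C\Rm,\label{Zg}\\
\norm{e^{-z}\zeta}\le CI_1N,\qquad\norm y\le C(1+I_1)N,\qquad\vt\delta\norm{\nabla y}\le CN.\label{back}
\end{gather}
\end{lemma}

\begin{proof}
Since $|X|+\delta$ is comparable to $|F|+\delta$, the bounds on $\gamma_0$ and the definition of $I_2$ give
\begin{equation}\label{src}
\norm{\nabla\phi_0}+\delta^{-1}\big(\norm{\varpi\phi_0}+\norm{\nabla\gamma_1}\big)+\delta^{-2}\norm{\varpi\gamma_1}\le CN_0 .
\end{equation}
Lemma \ref{airy} applies to each component of \eqref{eqZ}, so $\norm{SZ}+\delta\norm Z_*\le CN$. By Hardy's inequality, the last term of \eqref{eqg} has norm at most $C\eta N/\delta=C\vt^2\delta^2N$. The weighted part of Lemma \ref{airy} now bounds $\varpi S\gamma$, and hence $\varpi\gamma$, because $|S|\ge\delta/2$. Testing \eqref{eqg} with $-\Delta\gamma$ and using $\gamma_1(0)=0$, we get
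\[
\delta\norm{\nabla\gamma}^2+\eta\norm{\Delta\gamma}^2\le C\big(\norm{\nabla\gamma_1}+\norm{\varpi\gamma}\big)\norm{\nabla\gamma}+C\eta\delta^{-1}N\norm{\Delta\gamma}.
\]
Thus $\norm{\nabla\gamma}\le C\Rm$. Then $XZ=B-\nabla^\perp\gamma$ completes \eqref{Zg}.

By the Cauchy--Schwarz inequality, $|\zeta(z)|\le e^{z/2}I_1\norm{(|F|+\delta)Z}\le Ce^{z/2}I_1N$. Together with \eqref{aux} this gives the first two bounds in \eqref{back}. The third follows from $\norm{\nabla(S'\zeta,X'\zeta)}\le C\norm Z$.
\end{proof}

\subsection{Estimates near the wall}

Let $m_0=m(0)\ge\delta/2$, and set
\[
\tau=(\eta/m_0)^{1/2}\le2\vt\delta,\qquad\ell=c\,m_0,\qquad K=(\delta/m_0)^{1/2}N .
\]
Here $c>0$ is fixed so that $m_0/2\le m\le2m_0$ on $[0,2\ell]$. The length $\tau$ is the thickness of the viscous sublayer. For small $\vt$ we have $L\tau\le\ell$ and $\kappa L\tau\le1$.

\begin{lemma}\label{wall}
We have $\tau^{1/2}|b_1(0)|\le CK$ and $\norm{\kappa p}_{L^2(\tau,L\tau)}\le C_*\vt^{1/2}m_0K$.
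\end{lemma}

\begin{proof}
Write $\beta=\tau^{1/2}|b_1(0)|$. By \eqref{back},
\begin{equation}\label{near}
\tau\norm{\nabla y}\le CK,\qquad\norm y_{L^2(0,L\tau)}\le C_*(K+\beta).
\end{equation}
Moreover $\norm\zeta_{L^2(0,2\ell)}\le C\ell\norm Z_{L^2(0,2\ell)}\le CN$ by \eqref{Zg}. Hence $\norm y_{L^2(0,2\ell)}\le CN$.

Let $\varrho$ be supported in $(\tau,L\tau)$ with $\norm\varrho=1$, and put $\chi_1=\int_0^z\varrho$. Let $\Upsilon=e^{-\kappa z}\chi_0(z/\ell)$, where $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We test \eqref{M} with $\bm w=\chi_1\nabla^\perp\Upsilon$. The pressure contributes $-\int i\kappa p\,\bar\varrho\,e^{-\kappa z}$. For the other terms we use $|\chi_1|\le(L\tau)^{1/2}$ and, by \eqref{range},
\[
\norm{z\nabla\Upsilon}\le C\ell^{1/2},\quad|\Delta\Upsilon|\le C\ell^{-2}\bm 1_{[\ell,2\ell]},\quad\norm{\bm w}\le C_*\vt^{1/2},\quad\norm{\nabla\bm w}\le C_*/\delta .
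\]
By Hardy's inequality, the terms $(S-S(0))\bm v$, $(X-X(0))\bm b$, $S'\phi$ and $X'\psi$ contribute at most $C_*(\tau\ell)^{1/2}N$. Next,
\[
(\bm b,\bm w)=-\int\psi\,\big(\bar\varrho\,\Upsilon'+\bar\chi_1\Delta\Upsilon\big),
\]
and likewise for $\bm v$. So $S(0)\bm v$ and $X(0)\bm b$ contribute at most
\[
C_*m_0\big(\kappa\tau(K+\beta)+(\tau/\ell)^{1/2}N\big).
\]
The viscous term and the source contribute at most $C_*\vt^{1/2}\delta N$. Since $m_0K=(\delta m_0)^{1/2}N$, duality gives
\begin{equation}\label{pw}
\norm{\kappa p}_{L^2(\tau,L\tau)}\le C_*\vt^{1/2}m_0(K+\beta).
\end{equation}

Now test the first component of \eqref{M}, and the $z$-derivative of \eqref{I}, with $\tau^{-1/2}\varrho_0(z/\tau)$. Here $\varrho_0\in C_c^\infty(1,2)$ is fixed and has integral one. Write $b_1=b_1(0)+(b_1-b_1(0))$ and use the first bound in \eqref{near}. The two identities bound $|X(0)|\beta$ and $|S(0)|\beta$ respectively, and their sum is
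\[
m_0\beta\le C\big(m_0K+\tau\beta+\norm{\kappa p}_{L^2(\tau,2\tau)}\big).
\]
We have $\tau\le4\vt m_0$. So this inequality and \eqref{pw} prove the lemma for small $\vt$.
\end{proof}

\subsection{Estimates on $V$ and $B$}

\begin{proof}[Proof of Proposition \ref{apriori}]
By \eqref{zeta}, the terms containing $\phi$ cancel in the equations for $V$ and $B$:
\begin{equation}\label{VB}
\begin{aligned}
(S-\nu\eta\Delta)V-XB+\nabla p&=\bm g+(S'\phi_0-X'\gamma+r_1)e_1,\\
(S-\mu\eta\Delta)B-XV&=\nabla^\perp\gamma_0+(X'\phi_0-S'\gamma+r_2)e_1,
\end{aligned}
\end{equation}
where
\[
r_1=(\nu-\mu)\eta S'\Delta\zeta+\nu\eta(2S''\zeta'+S'''\zeta),\qquad r_2=\mu\eta(2X''\zeta'+X'''\zeta).
\]
We have $\norm{r_j}\le C\vt\delta N$. By \eqref{Zg} and \eqref{src}, both right sides of \eqref{VB} have norm at most $C\delta\Rm$. At $z=0$,
\[
V=0,\qquad B=b_1(0)e_1,\qquad B_1'=-X'\zeta' .
\]

\emph{The multiplier.} With $c_\theta$ from \eqref{S}, define
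\[
\alpha=\frac{(U-c_\theta)F}{F^2+\delta_1^2\delta^2},\qquad r=i(\tilde U-c_\theta)-\alpha X .
\]
It follows from \eqref{S} that
\begin{equation}\label{alpha}
\begin{gathered}
|\alpha|\le\alpha_0,\qquad|\alpha'|\le\frac{C\varpi}{|F|+\delta_1\delta},\qquad|\alpha''|\le\frac{C_*\varpi}{\delta^2},\\
|r|\le3\delta_1\delta,\qquad|r'|\le C .
\end{gathered}
\end{equation}
The function $\Theta=\alpha\psi+r\zeta=i(\tilde U-c_\theta)\zeta+\alpha\gamma$ satisfies
\[
\nabla^\perp\Theta=S'\zeta e_1+\alpha B+rZ+\alpha'\gamma e_1 .
\]
Thus $V-\alpha B$ is divergence free up to small terms, although $V$ and $B$ are not. It does not vanish at the wall, so we use a cutoff. Let $\chi=0$ for $z\le\tau$, $\chi=1$ for $z\ge L\tau$, and $\chi=\log(z/\tau)/\log L$ in between. Put
\[
\begin{gathered}
W=\bm v-\chi\nabla^\perp\Theta=V-\chi\alpha B-W_1,\\
W_1=\chi(rZ+\alpha'\gamma e_1)-(1-\chi)S'\zeta e_1 .
\end{gathered}
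\]
Then $W(0)=W_1(0)=0$ and $\nabla\cdot W=i\kappa\chi'\Theta$. We claim that
\begin{equation}\label{W1}
\delta^{-1}\norm{mW_1}+\norm{W_1}_*\le C\delta_1N+C_*\Rm .
\end{equation}
For $\chi rZ$ this follows from \eqref{Zg}, \eqref{alpha} and $\norm{\chi'Z}\le CN/(\tau m_0)\le CN/(\vt\delta^2)$. For $\chi\alpha'\gamma$ use \eqref{Zg}, the bounds $|X\alpha'|\le C\varpi$ and $|S\alpha'|\le C_*\delta^{-1}\varpi|S|$, and $\norm{\chi'\gamma}\le2\norm{\gamma'}$. For the last term of $W_1$ use $\norm{m\zeta}_{L^2(0,L\tau)}\le CL\tau N$ and $\norm{\nabla((1-\chi)S'\zeta)}\le C\norm Z$.

\emph{The energy identity.} Test the first equation of \eqref{VB} with $W$ and the second with $B-\chi\alpha V$. Add the results and take real parts. The principal terms are
\begin{multline*}
\int\re S\,\big(|V|^2+|B|^2-2\chi\alpha\re V\cdot\bar B\big)\\
-\int\re X\,\big(2\re V\cdot\bar B-\chi\alpha(|V|^2+|B|^2)\big)\\
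+\eta\int\big(\nu|\nabla V|^2+\mu|\nabla B|^2-(\nu+\mu)\chi\alpha\re\nabla V:\overline{\nabla B}\big).
\end{multline*}
We have $\alpha_0<2\sqrt{\nu\mu}/(\nu+\mu)\le1$. So for small $\delta_1$ their sum is at least $C^{-1}\delta(N-N_0)^2$. There are five other contributions.
\begin{enumerate}
\item The right sides of \eqref{VB} give at most $C_*\delta\Rm N$.
\item By \eqref{W1}, the terms with $W_1$ give at most $C\delta_1\delta N^2+C_*\delta\Rm N$.
\item By the trace inequality, the boundary term from $\Delta B$ is at most
\[
C\eta|\zeta'(0)||B_1(0)|\le C\eta(\vt\delta)^{-1}\norm Z_*\norm B_*\le C\vt\delta N^2 .
\]
\item The viscous terms with $(\chi\alpha)'$ are at most $C\eta\norm{\nabla(V,B)}\norm{(\chi\alpha)'(V,B)}$. The part with $\alpha'$ is at most $C_*\vt\delta N^2$. By Hardy's inequality and Lemma \ref{wall},
\[
\norm{\chi'(V,B)}\le\frac C{\log L}\big(\norm{\nabla(V,B)}+\tau^{-1/2}|b_1(0)|\big)\le\frac{CN}{\vt\delta\log L}.
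\]
So the part with $\chi'$ is at most $C\delta N^2/\log L$.
\item By Hardy's inequality, \eqref{near} and Lemma \ref{wall}, we have $\norm{\Theta/z}_{L^2(0,L\tau)}\le C_*K+C\delta N/m_0\le C_*K$. So the pressure term satisfies
\[
|(p,i\kappa\chi'\Theta)|\le C_*\vt^{1/2}m_0K^2=C_*\vt^{1/2}\delta N^2 .
\]
\end{enumerate}
Altogether,
\[
(N-N_0)^2\le C\Big(\delta_1+\frac1{\log L}\Big)N^2+C_*\big(N_0+\vt^{1/2}N\big)N .
\]
Choosing $\delta_1$ and $L$ first, and then $\Lambda_0$, proves the proposition.
\end{proof}

By \eqref{range} we have $I_2\le C/\delta$. Hence \eqref{N}, \eqref{back} and Proposition \ref{apriori} give
\begin{equation}\label{final}
N+\norm{e^{-z}\zeta}+\norm y_*\le C_*(1+I_1)I_2/\delta\le C_*\delta^{-2}.
\end{equation}
This proves Theorem \ref{thres} for $d=2$.

\begin{remark}
Combinations of energy and cross helicity are classical in ideal MHD, cf.\ \cite{FR,Tr}. A corrected velocity that remains divergence free is the key device of \cite{LXY2}. Here $\alpha$ stays bounded at the zeros of $F$ because the frame moves with speed $c_\theta$. Lemma \ref{wall} controls the resulting mismatch with the no-slip wall.
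\end{remark}

\section{3D resolvent estimate}\label{s3}

Let $d=3$, and rotate the tangential axes so that $\xi=(k,0)$. The reduction to \eqref{range} is unchanged. The components $(v_1,v_3,b_1,b_3)$ solve the 2D problem for the profile $(\tilde u_1,\tilde f_1)$, so they satisfy \eqref{final}. The remaining components carry no pressure. With $S_2=i\tilde u_2$ and $X_2=i\tilde f_2$, set
\[
V_\perp=v_2-S_2'\zeta,\qquad B_\perp=b_2-X_2'\zeta .
\]
The computation that gave \eqref{VB} now gives
\begin{align*}
(S-\nu\eta\Delta)V_\perp-XB_\perp&=g_\perp+S_2'\phi_0-X_2'\gamma+\tilde r_1,\\
(S-\mu\eta\Delta)B_\perp-XV_\perp&=\tilde g_\perp+X_2'\phi_0-S_2'\gamma+\tilde r_2,
\end{align*}
with $\norm{(g_\perp,\tilde g_\perp)}\le1$ and $\norm{\tilde r_j}\le C\delta N$. At $z=0$ we have $V_\perp=0$ and $B_\perp'=-X_2'\zeta'$.

Clearly $\norm{e^{-z}\phi_0}\le C/\delta$. Lemma \ref{airy} with $\omega=e^{-z}$, applied to \eqref{eqg}, gives $\norm{e^{-z}\gamma}\le C(\delta^{-1}+\delta N)$. So both right sides have norm at most $C_*/\delta$. Test the equations with $V_\perp$ and $B_\perp$, and estimate the boundary term as in (3) above. This gives $\norm{(V_\perp,B_\perp)}_*\le C_*\delta^{-2}$. By \eqref{Zg} and \eqref{final}, the same bound holds for $(v_2,b_2)$. The proof of Theorem \ref{thres} is complete.

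\section{The linearized MHD system}\label{s4}

We now let $a$ depend on $(t,x)$. For $0<\rho\le1$, $\Lambda\ge1$ and $T\le\rho/\Lambda$, put $\Phi(t,\xi)=(\rho-\Lambda t)\comi\xi^{2/3}$ and
\[
\begin{gathered}
\norm g_\Phi=\norm{e^{\Phi(t,D_x)}g}_{L^2((0,T)\times\mathbb T^{d-1}\times\mathbb R_+)},\qquad|y|_1=\norm{(y,\nabla_\eps y)}_\Phi,\\
|y|_2=\sup_{t\le T}\norm{\comi{D_x}^{-1}e^{\Phi}(y,\nabla_\eps y)}_{L^2}.
\end{gathered}
\]

\begin{proposition}\label{lin}
Suppose $a(t,x,\cdot)$ is admissible for all $t\in[0,T]$ and all $x$, and
\begin{equation}\label{coef}
\sum_{i\le n_0}\sum_\xi\comi\xi^{n_0}\sup_{t\le T}e^{\Phi(t,\xi)}|\partial_t^i\hat a(t,\xi)|_{\mathcal P}\le M_1 .
\end{equation}
There are $\Lambda_1$ and $C$, depending only on $\nu,\mu,\alpha_0,M,M_1$, such that if $\Lambda\ge\Lambda_1$, the problem
\[
(\partial_t-\K\Delta_\eps+\A[a])y+\nabla_\eps\pi=g,\qquad y|_{t=0}=0,
\]
with \eqref{con} has a solution $y=\mathcal Sg$, linear in $g$, which satisfies
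\[
\Lambda^{1/2}|y|_1+|y|_2+\norm{\comi{D_x}^{-1}\nabla_\eps\pi}_\Phi\le C\norm g_\Phi .
\]
\end{proposition}

We use the resolvent as the symbol of a parametrix, as Bronshtein \cite{Br} did for weakly hyperbolic equations. As in \cite{CNR}, the Gevrey weight acts as a complex shift of the coefficients. This is why Theorem \ref{thres} allows complex profiles.

Let $\omega$ be dual to $t$. Denote by $S^r$ the class of symbols $b(t,x,\omega,\xi)$, with values in the bounded operators on $L^2(\mathbb R_+)$, such that
\[
\norm{\partial_{t,x}^\alpha\partial_{\omega,\xi}^\beta b}\le C_{\alpha\beta}\comi\xi^{r+(|\alpha|-|\beta|)/3}.
\]
We need two standard facts \cite[Sections 18.4--18.6]{Ho}. They involve only finitely many derivatives, and pass to the torus by periodization.
\begin{enumerate}
\item[(i)] If $b\in S^r$, then $\comi{D_x}^{-r}\Op(b)$ is bounded on $L^2$ (Calder\'on--Vaillancourt).
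\item[(ii)] If moreover $n(\xi)\in S^{r'}_{1,0}$, then $n(D_x)\Op(b)-\Op(nb)\in\Op S^{r+r'-2/3}$.
\end{enumerate}
Sources are extended by zero outside $(0,T)$. Symbols given for $t\in[0,T]$ are extended by their Taylor polynomials at the endpoints, cut off at distance $\comi\xi^{-1/3}$. So the constants do not depend on $T$. Below, all symbol bounds are uniform in $\eps$ and $\Lambda$.

\begin{proof}[Proof of Proposition \ref{lin}]
Replacing $y,\pi,g$ by $e^\Phi y,e^\Phi\pi,e^\Phi g$, we have to solve
\[
(\mathcal L_0+\A_\Phi)y+\nabla_\eps\pi=g\in L^2,
\]
where $\mathcal L_0=\partial_t+\lambda(D_x)-\K\Delta_\eps$, $\lambda(\xi)=\Lambda\comi\xi^{2/3}$ and $\A_\Phi=e^\Phi\A[a]e^{-\Phi}$.

\emph{Step 1. Conjugation.} We have
\[
\big|e^{\Phi(t,\xi+\xi')-\Phi(t,\xi)}-1-\xi'\cdot\nabla_\xi\Phi(t,\xi)\big|\le C\comi\xi^{-2/3}\comi{\xi'}^2e^{\Phi(t,\xi')}.
\]
This follows from Taylor's formula if $|\xi'|\le\comi\xi/2$, and from subadditivity otherwise. Define
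\[
a^\sharp(t,x,\xi)=a+\big(1-\chi_0(|\xi|/\Lambda^3)\big)\nabla_\xi\Phi\cdot D_xa,\qquad\A^\sharp=\A[a^\sharp](\xi).
\]
Then \eqref{coef} and Young's inequality give
\begin{equation}\label{conj}
\norm{(\A_\Phi-\Op\A^\sharp)y}_{L^2}\le C\big\|\min\big(\Lambda\comi{D_x}^{1/3},\comi{D_x}^{2/3}\big)y\big\|_{L^2}.
\end{equation}
Because of the cutoff, $|a^\sharp-a|_{\mathcal P}\le C\min(\Lambda^{-1},\comi\xi^{-1/3})$ and $|\partial_{t,x}^\alpha\partial_\xi^\beta a^\sharp|_{\mathcal P}\le C\comi\xi^{-|\beta|}$.

\emph{Step 2. The symbols.} Let $k=|\xi|\ge1/2$. Let $g\mapsto(Gg,\Pi g)$ solve \eqref{res} with $s=\lambda(\xi)+i\omega$ and $\tilde a=a^\sharp$. Let $(G_0,\Pi_0)$ correspond to $\tilde a=0$. Then
\[
(G_1,\Pi_1):=(G-G_0,\Pi-\Pi_0)=-(G_0,\Pi_0)\A^\sharp G .
\]
Theorem \ref{thres} and \eqref{stokes} give $\norm G\le C\Lambda^{-1}k^{-1/3}$ and
\begin{equation}\label{G1}
\begin{gathered}
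\norm{G_1}+\lambda^{-1/2}\norm{\nabla_\eps G_1}\le Ck\lambda^{-2},\\
\norm{sG_1}+\norm{\nabla_\eps^2G_1}+\norm{\nabla_\eps\Pi_1}\le Ck\norm G\le C\Lambda^{-1}k^{2/3}.
\end{gathered}
\end{equation}
For the first line, use the first expression of $G_1$ if $k\ge\lambda$ and the second otherwise.

For large $\Lambda$ these bounds persist, with holomorphic dependence, under complex changes of $s$ by $\lambda/2$, of the profile by $k^{-1/3}/4$, and of $\xi$ by $ck^{1/3}$, where $c$ is small. The first two changes are covered by Theorem \ref{thres}. To change $\xi$ into $\tilde\xi$, apply to $v_h$ and $b_h$ the map
\[
Jv=v+\frac{(\xi-\tilde\xi)\cdot v}{\xi\cdot\tilde\xi}\,\xi .
\]
It carries the constraints \eqref{con} at $\xi$ to those at $\tilde\xi$, and $|J-I|\le Cck^{-2/3}$. The pair $(JG,\Pi)$ solves the problem at $\tilde\xi$ up to an operator of norm at most $Cck^{-2/3}(1+k\norm G)\le1/2$. This error is removed by a Neumann series. The same applies to $(G_0,\Pi_0)$.

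Cut off $G_1$ and $\Pi_1$ smoothly near $\xi=0$, without changing them for $k\ge1$. Cauchy's inequalities and the chain rule now give
\begin{equation}\label{symb}
\begin{gathered}
G_1\in\Lambda^{-2}S^{-1/3},\qquad\nabla_\eps G_1\in\Lambda^{-3/2}S^0,\\
sG_1,\ \nabla_\eps^2G_1,\ \nabla_\eps\Pi_1\in\Lambda^{-1}S^{2/3}.
\end{gathered}
\end{equation}
In \eqref{G1} and \eqref{symb}, $\nabla_\eps$ stands for $(i\sqrt\eps\xi,\partial_z)$.

\emph{Step 3. The parametrix.} Let $P_0$ be the mean in $x$, and $P_1=I-P_0$. The Fourier multipliers $G_0$ and $\nabla_\eps\Pi_0$ are defined at $\xi=0$ as well. Put
\[
y=\Op(G_0)g+P_1\Op(G_1)g+y_c,\qquad\pi=\Op(\Pi_0)g+P_1\Op(\Pi_1)g .
\]
For each of the two fields, the correction $y_c$ is the tangential vector
\[
-\nabla_x\Delta_x^{-1}P_1\Op(\nabla_x\cdot G_{1,h})g .
\]
With it, $y$ satisfies \eqref{con} exactly. The symbols are bounded and holomorphic for $\re s\ge\lambda$, and $g=0$ for $t<0$. So $y|_{t=0}=0$, by the Paley--Wiener theorem. By \eqref{stokes}, \eqref{symb} and (i), $\norm{(y,\nabla_\eps y)}_{L^2}\le C\Lambda^{-1/2}\norm g_{L^2}$.

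We compute the error. First,
\[
\mathcal L_0\Op(G_1)+\nabla_\eps\Op(\Pi_1)=-\Op(\A^\sharp G)+E_1,
\]
where
\begin{align*}
E_1={}&\Op\big(\partial_tG_1-\eps\K(2i\xi\cdot\nabla_x+\Delta_x)G_1+\sqrt\eps\nabla_x\Pi_1\big)\\
&+\lambda(D_x)\Op(G_1)-\Op(\lambda G_1).
\end{align*}
By \eqref{symb}, both $\eps\comi\xi G_1$ and $\sqrt\eps\,\Pi_1$ lie in $\Lambda^{-1}S^{-1/3}$. So (i) and (ii) give $\norm{E_1}\le C/\Lambda$.

Second, $\A^\sharp$ is a finite sum of bounded operators depending on $(t,x)$, multiplied by symbols $n(\xi)\in S^1_{1,0}$. So \eqref{conj} and (ii) give
\[
\norm{\A_\Phi\Op(G)-\Op(\A^\sharp G)}\le C/\Lambda .
\]
Third, $\A_\Phi P_0=0$, the operator $P_0\A_\Phi$ is bounded on $L^2$, and $\norm{\Op(G)}\le C/\Lambda$. Thus the projections $P_1$ produce an error of norm at most $C/\Lambda$. Fourth, $y_c$ is of order $2/3$ lower than $\Op(G_1)g$. So \eqref{symb} gives $\norm{(\mathcal L_0+\A_\Phi)y_c}_{L^2}\le C\Lambda^{-1}\norm g_{L^2}$.

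Altogether, $(\mathcal L_0+\A_\Phi)y+\nabla_\eps\pi=(I+E_2)g$ with $\norm{E_2}\le C/\Lambda$. For large $\Lambda$ we replace $g$ by $(I+E_2)^{-1}g$ and obtain an exact solution. Finally, $\comi{D_x}^{-1}(g-\A_\Phi y)$ is bounded in $L^2$ by $C\norm g_{L^2}$. Testing the equation with $\comi{D_x}^{-2}\partial_ty$ gives the bound on $|y|_2$, and \eqref{stokes} gives the bound on the pressure.
\end{proof}

\section{Proof of the main theorems}\label{s5}

\subsection{The high Reynolds number limit}

\begin{proof}[Proof of Theorem \ref{main}]
For $y=(\bm v,\bm b)$ and $\tilde y=(\tilde{\bm v},\tilde{\bm b})$ put
\[
\Q(y,\tilde y)=\big(\bm v\cdot\nabla_\eps\tilde{\bm v}-\bm b\cdot\nabla_\eps\tilde{\bm b},\ \ \bm v\cdot\nabla_\eps\tilde{\bm b}-\bm b\cdot\nabla_\eps\tilde{\bm v}\big).
\]
In the variables $(x,z)$ the nonlinearity of \eqref{mhd} is $\eps^{-1/2}\Q$. We first allow a gradient in the induction equation. The equation for $Y$ is then
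\begin{equation}\label{eqY}
(\partial_t-\K\Delta_\eps+\A[a])Y+\nabla_\eps\pi=-R-\mathcal CY-\Q(Y,Y),
\end{equation}
with \eqref{con}. Here $\mathcal CY$ consists of $\Q(y^1,Y)+\Q(Y,y^1)$ and of products of $Y$ with $\nabla_xy^0$. Up to a gradient,
\begin{align*}
R={}&\eps^{-1/2}(\partial_t-\K\Delta_\eps)y^0+\eps^{-1}\Q(y^0,y^0)+\eps^{-1/2}\Q(y^1,y^0)\\
&+(\partial_t-\K\Delta_\eps)y^1+\eps^{-1/2}\Q(y^0,y^1)+\Q(y^1,y^1).
\end{align*}
Take $\rho=\rho_0/2$ and $T=\min(T_0,\rho_0/(4\Lambda))$. Then \eqref{coef} holds uniformly in $\Lambda$. The functions $y^1$, $\nabla_\eps y^1$ and $\nabla_xy^0$ are bounded in $z$ with Gevrey radius $3\rho_0/4$, uniformly in $\eps$. So $\norm{\mathcal CY}_\Phi\le C|Y|_1$.

We claim that $\norm R_\Phi\le C$. By \eqref{bl}, the terms of order $\eps^{-1/2}$ in the first line of $R$ cancel, except for products of $\eps^{-1/2}(E-1)(w_\infty,h_\infty)$ with $\partial_zy^0$. Hence the first line is $O((1+z)e^{-z})$. In the second line write $y^1=y^{\rm out}+O(e^{-z})$, where the two fields in $y^{\rm out}$ are
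\[
(-\nabla_x|D_x|^{-1},1)\,e^{-\sqrt\eps z|D_x|}w_\infty\quad\text{and}\quad(-\nabla_x|D_x|^{-1},1)\,e^{-\sqrt\eps z|D_x|}h_\infty .
\]
They are gradients of harmonic functions. Since $a_\infty$ is constant, the terms linear in $y^{\rm out}$ without a factor $O(e^{-z})$ are gradients, and we put them into $\pi$. The remaining term $\Q(y^{\rm out},y^{\rm out})$ is $O(\eps^{1/4})$ in $L^2_z$. All these bounds hold with Gevrey radius $3\rho_0/4$, and the claim follows.

If $|\xi_2|\le|\xi_1|$, then $\comi{\xi_1+\xi_2}^{2/3}\le\comi{\xi_1}^{2/3}+\frac23\comi{\xi_2}^{2/3}$. So in a product, the factor of lower frequency has the spare weight $e^{-\rho_0\comi{\xi_2}^{2/3}/12}$. We estimate that factor by $|\cdot|_2$ and use $H^1(\mathbb R_+)\subset L^\infty$. This gives
\[
\norm{\Q(Y,\tilde Y)}_\Phi\le C\big(|Y|_1|\tilde Y|_2+|Y|_2|\tilde Y|_1\big).
\]

Let $Y_L$ solve the Stokes and heat equations with datum $Y_0$. These equations do not increase $\norm{(\hat Y,\nabla_\eps\hat Y)}$ for any Fourier mode. Hence
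\[
\Lambda^{1/2}|Y_L|_1+|Y_L|_2+\norm{\A[a]Y_L}_\Phi\le CM_0 .
\]
With $Y=Y_L+\mathcal Sg$, equation \eqref{eqY} becomes
\[
g=-R-\A[a]Y_L-\mathcal CY-\Q(Y,Y).
\]
The first two terms are bounded by some $C_1$ independent of $\Lambda$ and $\eps$. On the ball $\norm g_\Phi\le2C_1$, the other two have size and Lipschitz constant $O(\Lambda^{-1/2})$, by Proposition \ref{lin}. So for $\Lambda$ large, independently of $\eps$, there is a fixed point, and $|Y|_2\le C$. This gives both estimates of the theorem.

It remains to remove $q$. The field $\partial_t\bm B+\bm u\cdot\nabla\bm B-\bm B\cdot\nabla\bm u-\mu\eps\Delta\bm B$ is divergence free. Its normal trace vanishes by \eqref{bc}, because $\mathsf e$ is constant. It is also a square integrable gradient, so it is zero. For fixed $\eps$ we have $Y\in L^\infty_tH^1\cap L^2_tH^2$, and uniqueness in this class follows from the usual energy estimate.
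\end{proof}

\subsection{Admissible boundary layers}

\begin{lemma}\label{open}
Under the assumptions of Theorem \ref{exist} there is $c_*>0$ such that, if \eqref{small} holds, all real profiles in a $\mathcal P$-neighborhood of $\{(u_0,f_0)(x,\cdot):x\in\mathbb T^{d-1}\}$ are admissible with uniform constants. In case (a) they are also admissible as planar profiles in 3D.
\end{lemma}

\begin{proof}
We first show that for each $\theta$ there is $z_\theta\in[0,+\infty]$ with
\begin{equation}\label{lower}
|\theta\cdot f(z)|\ge c_1|e^{-z}-e^{-z_\theta}| .
\end{equation}
In case (a), take for $z_\theta$ the zero of $f$, or any point if there is none. In case (b), $|f|$ is bounded below, and the polar angle $\sigma$ of $f$ satisfies $|\sigma'|\ge c\,e^{-z}$. The closure $I$ of its range has length $\pi-\iota$ with $\iota>0$. Write $|\theta\cdot f|=|f||\sin(\sigma-\sigma_\theta)|$, choosing $\sigma_\theta$ modulo $\pi$ nearest to the midpoint of $I$. Then $|\sigma-\sigma_\theta|\le\pi-\iota/2$, so $|\theta\cdot f|\ge c|\sigma-\sigma_\theta|$. We obtain \eqref{lower} by letting $\sigma(z_\theta)$ be the point of $I$ nearest to $\sigma_\theta$.

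Conditions (a) and (b) are open in $\mathcal P$. By compactness in $x$, the constant $c_1$ can be taken uniform in a neighborhood of the initial profiles. Put $c_*=\alpha_0c_1$. Then \eqref{small} and \eqref{lower} give \eqref{S} with $c_\theta=\theta\cdot u(z_\theta)$. Taking $e^{-z}$ as the variable of integration, we get $I_1^2\le2/(c_1\delta)$. Also $I_1\le1/\delta$ and $I_2\le1+CI_1$. This proves \eqref{N}.

For a planar profile in 3D, $U$ and $F$ are the 2D profiles multiplied by $\theta_1$. Then \eqref{S} persists. So does \eqref{N}, because $I_1\le\min(\delta^{-1},C(|\theta_1|\delta)^{-1/2})$ and $I_2\le1+C(|\theta_1|/\delta)^{1/2}$.
\end{proof}

The existence theorem of \cite{LY} is stated for zero outer flow and $\mathsf e=0$, and does not give the exponential decay that we need. We therefore derive Theorem \ref{exist} from Proposition \ref{lin}.

\begin{proof}[Proof of Theorem \ref{exist}]
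For functions that vanish for $t<0$, set
\[
\norm y_{\rho,j}=\sup_{\xi,\ z_0\ge0}e^{z_0}\big\|e^{\Phi(t,\xi)}\hat y(t,\xi,z)\big\|_{H^{j/2,j}((-\infty,T)\times(z_0,z_0+1))}.
\]
Here $H^{j/2,j}$ is the parabolic Sobolev space in $(t,z)$, $\rho_0/4\le\rho\le\rho_0/2$, and $\Lambda T\le\rho_0/8$. Fix an even integer $n\ge3n_0+4$. A power of $\comi\xi$ costs a factor $C\sigma^{-C}$ when $\rho$ is lowered by $\sigma$. Write \eqref{bl} as $\mathcal N(a)=0$.

\emph{Step 1. The linearized problem.} Let $a$ be as in Proposition \ref{lin}, with the norm of $a-a_\infty$ of order $n$, taken over $0<t<T$, bounded. We claim that for large $\Lambda$ the problem $\mathcal N'(a)y=g$, with zero initial and boundary data, has a solution with
\begin{equation}\label{tame}
\norm y_{\rho-\sigma,n}\le C\sigma^{-C}\norm g_{\rho,n-2}.
\end{equation}
The operator $\mathcal N'(a)$ differs from $\partial_t-\K\partial_z^2+\A[a]$ by terms bounded by $C|y|_1$. They can be included in Proposition \ref{lin} by a Neumann series. Apply the result to a tangential source, and let $\eps\to0$ weakly in the tangential equations. The limit of $\sqrt\eps\nabla_x\pi$ is square integrable in $z$. It is independent of $z$, because $\partial_z\pi$ stays bounded. So it vanishes, and we obtain a solution with $\norm{(y,\partial_zy)}_\Phi\le C\norm g_\Phi$.

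Next move the products of $\W y$ with $\partial_za$ to the right side. The tangential first order part of the remaining operator is symmetric. Conjugation by $e^\Phi$ changes it by an operator of order $2/3$, which is absorbed by $\Lambda\comi{D_x}^{2/3}$. So for every weight $\omega(z)>0$ with $|\omega'|\le2\omega$, after approximation by bounded weights, the energy estimate gives
\[
\norm{\omega(y,\partial_zy)}_\Phi\le C\norm{\omega g}_\Phi+C\norm{\omega e^{-z}\W y}_\Phi .
\]
We use it twice, lowering $\rho$ each time. First take $\omega=e^{z/2}$ and use $|\W y|\le z^{1/2}\norm{\nabla_x\cdot y}_{L^2_z}$. This shows that $\W y$ is bounded in $z$. Then take $\omega=e^{z-|z-z_0|/2}$. This bounds $\norm{(y,\partial_zy)}_{\rho-\sigma,0}$.

Each Fourier coefficient of $y$ solves one-dimensional heat equations with a Dirichlet or Neumann condition. Their sources contain at most one $z$-derivative of $y$. Hence each application of local parabolic regularity \cite{LM} gains one order in $j$, at the cost of a power of $\comi\xi$. After finitely many steps we obtain \eqref{tame}.

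\emph{Step 2. Newton iteration.} Let $a^{(0)}$ be the Taylor polynomial in $t$, of degree $n$, of the formal solution. By compatibility it satisfies the boundary conditions, and $\mathcal N(a^{(0)})=O(t^n)$. Fix $M_1$ so that $a^{(0)}$ satisfies \eqref{coef} with $M_1-1$. Then fix $\Lambda$. Then take $T$ so small that the profiles of $a^{(0)}$ stay well inside the neighborhood given by Lemma \ref{open}.

Let $g_0=\chi_0(t/T_0)\mathcal N(a^{(0)})$ for $t>0$. Then $\norm{g_0}_{\rho_0/2,n-2}\to0$ as $T_0\to0$. Define successively
\[
\mathcal N'(a^{(j)})y_j=-g_j,\qquad a^{(j+1)}=a^{(j)}+y_j,\qquad g_{j+1}=\tfrac12\mathcal N''(y_j,y_j).
\]
Since $\mathcal N$ is quadratic, $\mathcal N(a^{(j)})=\mathcal N(a^{(0)})-g_0+g_j$. Put $\varrho_j=(1+2^{-j})\rho_0/4$. By \eqref{tame} and the algebra property of the parabolic Sobolev spaces,
\[
\norm{g_{j+1}}_{\varrho_{j+1},n-2}\le C^{j+1}\norm{g_j}_{\varrho_j,n-2}^2 .
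\]
For small $T_0$ these norms decrease doubly exponentially. The correction $y_j$ is controlled at the radius $(\varrho_j+\varrho_{j+1})/2$. So by induction every $a^{(j)}$ satisfies \eqref{coef} at the radius $\varrho_j$ and remains in the neighborhood of Lemma \ref{open}. The limit solves \eqref{bl} on $[0,T_0]$, has admissible profiles, and belongs to $X_{\rho_0/8}(T_0)$ by Sobolev embedding.
\end{proof}

\end{document}
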